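\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\gend}[1]{\langle #1\rangle}
\newcommand{\normal}{\trianglelefteq}
\newcommand{\actson}{\curvearrowright}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Vh}{\hat V}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\olex}{\mathrm{olex}}
\newcommand{\ZJ}{Z\kern-.1em J}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{The ZJ Theorem for Every Prime}
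\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the restriction to odd primes from Glauberman's ZJ Theorem, by weakening the replacement axiom in Allcock's axiomatic form of it. When $p=2$ the choice of Thompson subgroup matters. The theorem is true for $J_o$, while a single example refutes it for $J_r$, $J_e$, $J_\lex$ and $J_\olex$.
\end{abstract}

\maketitle

\noindent
For an odd prime $p$, Glauberman \cite[Theorem~A]{Glauberman} proved that the center of the Thompson subgroup is normal in any $p$-stable group of characteristic~$p$. K{\i}zmaz \cite{Kizmaz} extended this to strongly closed subgroups and to other versions of the Thompson subgroup. Allcock \cite{Allcock} then derived these results from two axioms on a family of abelian subgroups. His axioms make sense for $p=2$, but he remarks that no family is known to satisfy them there. The obstacle is Glauberman's replacement theorem, which needs $p$ to be odd.

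We settle the case $p=2$. First, Theorem~\ref{ThmMain} reaches Allcock's conclusion from a weaker axiom. Second, the abelian subgroups of maximal order satisfy this axiom for every~$p$, so the ZJ Theorem holds for all primes (Corollary~\ref{CorZJ}). Third, the conclusion is false at $p=2$ for each of the other five families in \cite{Allcock} (Theorem~\ref{ThmSharp}). Apart from algebraic groups, all our groups are finite.

\section{Introduction}

\noindent
Let $S$ be a $p$-group and $\A$ a set of abelian subgroups of~$S$. As in \cite{Allcock}, $J_\A$ is the group they generate and $I_\A$ is their intersection (trivial if $\A$ is empty). We write $\A|P$ for the set of members lying in a subgroup~$P$. We consider groups $G$ such that
\begin{enumerate}
\item[(a)] $S$ is a Sylow $p$-subgroup of $G$;
\item[(b)] $C_G(O_p(G))\leq O_p(G)$;
\item[(c)] the action of $G$ on each of its normal $p$-subgroups is $p$-stable.
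\end{enumerate}
Stability is defined in Section~\ref{SecBackground}. A subgroup of $S$ that is characteristic in every such $G$ is said to have the \emph{Glauberman property}.

\begin{theorem}\label{ThmMain}
Let $p$ be any prime, let $G$ satisfy {\rm(a)--(c)}, and let $\A$ have the following two properties.
\begin{description}
\item[invariance] $N_G(P)$ normalizes $I_{\A|P}$ whenever $P\normal S$.
\item[weak replacement] Whenever $B\normal S$ has class${}\leq2$ and some member of $\A$ contains $[B,B]$ but not $B$, either
\begin{enumerate}
\item[(R1)] $B$ normalizes such a member, or
\item[(R2)] $B$ is nonabelian, and for some $A\in\A$, every abelian subgroup of $\gend{A^B}$ of order $|A|$ belongs to $\A$.
\end{enumerate}
\end{description}
Then $I_\A\normal G$. If $I_\A$ is characteristic in $S$, then it is characteristic in~$G$.
\end{theorem}

Deleting the alternative (R2) gives Allcock's replacement axiom, and his theorem \cite[Theorem~1.1]{Allcock}. The advantage of (R2) is that it holds trivially for families defined by order, such as the set $\A_o(S)$ of abelian subgroups of maximal order. For $p=2$ this family can violate the original axiom (Example~\ref{EgReplacement}).

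\begin{corollary}[ZJ Theorem]\label{CorZJ}
For every prime $p$ and every $p$-group $S$, the group $\ZJ_o(S)$ has the Glauberman property. Moreover, if $G$ satisfies {\rm(a)--(c)} and $D\normal S$ is strongly closed in $S$ with respect to~$G$, then $\ZJ_o(D)\normal G$.
\end{corollary}

For odd $p$ these assertions are due to Glauberman and K{\i}zmaz respectively. Allcock treats five more families. The members of $\A_r$ have maximal rank, and $\A_e$ consists of the elementary abelian ones among them. The members of $\A_\lex$ maximize $(|\Omega_1A|,|\Omega_2A|,\dots)$ lexicographically, and those of $\A_\olex$ maximize it within $\A_o$. The members of $\A_{O,E,\zeta}$ have order $p^O$, exponent at most $p^E$, and this sequence at least~$\zeta$. For odd $p$ all five intersections have the Glauberman property. None of this survives at $p=2$.

\begin{theorem}\label{ThmSharp}
There is a group $G$ satisfying {\rm(a)--(c)}, with $|S|=2^{13}$, in which
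$$
\A_r(S)=\A_e(S)=\A_\lex(S)=\A_\olex(S)=\A_{7,1,(0,0,\dots)}(S),
$$
and for this family $I_\A=Z(J_\A)=\Omega Z(J_\A)$ is not normal in $G$.
\end{theorem}

Most of the paper is the proof of the following substitute for replacement. It is a statement about $G$, and not just about $S$.

\begin{theorem}[Stable Replacement]\label{ThmStable}
Let $G$ satisfy {\rm(c)}. Let $B$ and $W\leq Z(B)$ be normal $p$-subgroups of $G$, such that $V=B/W$ is elementary abelian and $O_p(G/C_G(V))=1$. If $A$ is an abelian $p$-subgroup containing $W$, then some abelian subgroup of $\gend{A^B}$ of order $|A|$ centralizes~$V$.
\end{theorem}

For odd $p$ this follows at once from Glauberman's work. For $p=2$ every involution acts quadratically on $V$, so stability on $B$ is a strong restriction. In a minimal situation it forces a chief factor of $B$ to be a symplectic space over a field with at least four elements. The extra scalars make the abelian subgroups of $B$ large enough to compensate for the failure of replacement.

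The proof is elementary when $G$ is solvable. In general it uses the classification of finite simple groups, in Lemma~\ref{LemSimple}. We do not know how to avoid this.

Several other characteristic subgroups have been devised as substitutes for $\ZJ_o(S)$; see \cite{Stellmacher,GS,FS,Flavell}, and \cite{StellmacherTwo} for $\Sigma_4$-free groups with $p=2$. Our concern is with $\ZJ_o(S)$ itself.

\section{Background and Notation}
\label{SecBackground}

\noindent
Groups act on the right, $[b,x]=b^{-1}b^x$, and commutators are left-normed. We abbreviate $\Omega_1$ to $\Omega$. If $G$ acts on a $p$-group $P$, then $O_p(G\actson P)$ is the preimage in $G$ of $O_p(G/C_G(P))$. An element or subgroup $x$ is \emph{quadratic} on $P$ if $[P,x,x]=1$. The action is \emph{$p$-stable} if $O_p(G\actson P)$ contains all quadratic elements.

We write $k$ for an algebraic closure of $\F_2$, and $X^{(i)}$ for the $i$th Frobenius twist of a module $X$ over~$k$. An irreducible $X$ is \emph{rational} if $X^{(1)}\cong X$, or equivalently if it can be written over $\F_2$.

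Suppose an involution $s$ preserves an alternating form on a space $X$ over a subfield of~$k$. Then $(v,ws)$ is symmetric in $v$ and $w$, so $v\mapsto(v,vs)$ is additive. We call $s$ \emph{even} on $X$ if this function vanishes, and \emph{odd} otherwise. (The even involutions are those of type $a$ in \cite{AS}.) Evenness can be checked on any spanning set. A module is \emph{symplectic} if it carries an invariant nondegenerate alternating form. In that case there is a unique vector $c_s$ with
$$
(v,vs)=(v,c_s)^2\qquad\text{for all }v\in X.
$$
It is fixed by the centralizer of $s$, and is nonzero just when $s$ is odd.

We quote two theorems. The first is Thompson--Glauberman replacement, in the form given in \cite[Theorem~3.1]{Allcock}.

\begin{theorem}\label{ThmClassical}
Let $B$ be a normal subgroup of a $p$-group $S$, with $B$ abelian if $p=2$. Let $A\leq S$ be abelian, contain $[B,B]$, and not be normalized by $B$. Then $\gend{A^B}$ has an abelian subgroup $A^*$ of order $|A|$ with $A\cap B<A^*\cap B<B$.
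\end{theorem}

The second combines the classification of finite simple groups with the results of Meierfrankenfeld and Stroth \cite{MSodd,MSspor}. We need only the case of a simple socle, so the examples for covering groups do not appear.

\begin{theorem}\label{ThmMS}
Let $T$ be a nonabelian simple group, $E\leq\Aut T$ a fours group, and $X$ a faithful irreducible $\F_2[TE]$-module on which $E$ is quadratic. Then one of the following holds.
\begin{enumerate}
\item $T$ is of Lie type in characteristic $2$, where we include $\mathrm{Sp}_4(2)'$, $G_2(2)'$ and ${}^2F_4(2)'$.
\item $T=\Alt_n$. If $n\geq9$ and $E\leq T$, then $X$ is the natural module or a spin module.
\item $(T,\dim X)$ is one of $(M_{12},10)$, $(M_{22},10)$, $(M_{24},11)$, $(J_2,12)$, $(Co_2,22)$, $(Co_1,24)$.
\end{enumerate}
\end{theorem}

For groups of Lie type we use the standard descriptions of their automorphisms and irreducible modules \cite[\S\S2.5, 2.8]{GLS}, \cite{Steinberg}. Brauer characters of small groups are in \cite{ModularAtlas}.

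\section{Replacement}
\label{SecReplacement}

\noindent
In this section $B$ is a $2$-group, $W\leq Z(B)$, and $V=B/W$ is elementary abelian. So $[B,B]\leq\Omega(W)$. Any automorphism $x$ of $B$ that centralizes $W$ satisfies $[[b,x],c]=[b,[c,x^{-1}]]$. Therefore
\begin{equation}\label{EqAdjoint}
b\text{ centralizes }[B,x]\quad\Longleftrightarrow\quad[b,x]\in Z(B).
\end{equation}

Let $A$ be an abelian $2$-group acting on $B$ and centralizing $W$. We set
$$
C=[B,A]W,\qquad U=C_C(A),\qquad \mu(A)=\max|M:C_M(A)|,
$$
where $M$ ranges over the abelian subgroups of $C$. Note that $U\leq Z(C)$ by \eqref{EqAdjoint}. We call $A$ \emph{oversized} if $|A:C_A(V)|>\mu(A)$, and \emph{minimal oversized} if in addition no proper subgroup is oversized.

\begin{lemma}\label{LemTrade}
Suppose $A$ and $B$ lie in a common group, $W\leq A$, and $A$ is not oversized. Then $C_A(V)M$ is an abelian subgroup of $\gend{A^B}$ of order at least $|A|$, for some $M\leq B$.
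\end{lemma}

\begin{proof}
By the three subgroups lemma, $C_A(V)$ centralizes $C$. Take $M\leq C$ attaining $\mu(A)$, and use $M\cap C_A(V)\leq C_M(A)$.
\end{proof}

\begin{lemma}\label{LemDescent}
Let $A$ be minimal oversized, and let $b\in B$ satisfy $[b,A,A,A]=1\neq[b,A,A]$. Then $x\mapsto[b,x]U$ is a homomorphism $A\to C/U$, whose kernel $A_1$ centralizes $[b,A]$. Furthermore, there is no abelian group $Y$ with $U\leq Y\leq C$ such that
\begin{enumerate}
\item $|Y:U|=|A:A_1|$;
\item $Y$ centralizes $[B,A_1]$;
\item $A_1$ centralizes $Y\cap[B,A_1]W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map is a homomorphism because $[b,xy]=[b,y][b,x][b,x,y]$ and the last factor lies in $U$. For $x\in A_1$ and $y\in A$ we have $[b,y]^x=[b[b,x],y]=[b,y]$, since $[b,x]$ commutes with $y$ and with $[b,y]$. Also $C_A(V)\leq A_1<A$, so $A_1$ is not oversized.

Suppose $Y$ exists, and let $M\leq[B,A_1]W$ attain $\mu(A_1)$. Then $MY$ is abelian, and
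$$
\mu(A)\geq|MY:U|=|M:M\cap Y|\,|Y:U|\geq\mu(A_1)\,|A:A_1|\geq|A:C_A(V)|.
$$
This contradicts the hypothesis on $A$.
\end{proof}

The next lemma is the part of Glauberman's argument that works for $p=2$; compare the proof of \cite[Theorem~8.2.7]{Gorenstein}.

\begin{lemma}\label{LemCubic}
Let $A$ be minimal oversized. Then $[B,A,A,A]=1$. Also, if $D\leq B$ is $A$-invariant and $[D,A,A]\leq Z(B)$, then $[D,A,A]=1$.
\end{lemma}

\begin{proof}
We claim that $[D,A,A]=1$ whenever $D$ is $A$-invariant and $[D,A]$ is abelian. If not, then after replacing $D$ by $[D,A]$ often enough we find $b\in D$ as in Lemma~\ref{LemDescent}. The group $Y=[b,A]U$ is abelian and centralized by $A_1$. In view of \eqref{EqAdjoint} it contradicts that lemma. This proves the claim, and with \eqref{EqAdjoint} it gives the second assertion.

Put $B_0=B$ and $B_{i+1}=[B_i,A]$, and let $n$ be least with $B_n\leq Z(B)$. The identity before \eqref{EqAdjoint} gives $[B_i,B_j]=1$ when $i+j\geq n$. If $n\geq4$ then $B_{n-2}$ is abelian, so $B_{n-1}=1$ by the claim, which is absurd. So $n\leq3$. Then $B_2$ is abelian, and the claim gives $B_3=1$.
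\end{proof}

\section{Stability}
\label{SecStability}

\noindent
Here $p=2$ and $G$ satisfies (c). We take $B$, $W$ and $V$ as in Section~\ref{SecReplacement}, with $B$ and $W$ normal in~$G$. Set $L=C_G(W)$, and use bars for images in $G/C_G(V)$. Throughout this section we assume:
\begin{itemize}
\item[$(*)$] $\bar L$ has even order, and contains a minimal normal subgroup $N$ of $\bar G$ which is not a $2$-group and which centralizes every proper $G$-submodule of $V$.
\end{itemize}
Define $Z$ by $Z/W=C_V(N)$, and put $\Vh=B/Z$ and $\Vh_k=\Vh\otimes_{\F_2}k$.

Since $N=O^2(N)$ we have $V=[V,N]$. So $Z\leq Z(B)$ by \eqref{EqAdjoint}, and $\Vh$ is an irreducible $G$-module on which $N$ acts faithfully. Its kernel in $\bar G$ commutes with $N$, hence centralizes $[V,N]=V$ by the three subgroups lemma. So $\bar G$ is faithful on $\Vh$. As $O_2(G\actson B)$ centralizes $\Vh$, stability gives
\begin{equation}\label{EqStable}
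\bar g=1\quad\text{for every $g\in G$ that is quadratic on $B$.}
\end{equation}
By Clifford's theorem $\Vh$ is semisimple for both $L$ and $N$. For either group, the constituents of $\Vh_k$ are permuted transitively by $G$ together with the Galois group of~$k$.

Elements of odd order in $L$ that map into $N$ centralize $Z$. Therefore $N\leq\overline{C_G(Z)}$. If $N$ is abelian then $Z=W$, and otherwise $N$ has even order. In both cases $\overline{C_G(Z)}$ contains an involution.

Each $g\in C_G(V)\cap C_G(Z)$ defines a homomorphism $bZ\mapsto[b,g]$. These form an $L$-submodule
$$
\R\leq\Hom(\Vh,\Omega(W)),
$$
which we write additively. Each involution $s\in\bar L$ also defines an element of $\Hom(\Vh,\Omega(W))$, namely $\delta_s(v)=[v,vs]$, the commutator being taken in~$B$.

Suppose $t\in L$, that $\bar t$ is an involution, and that $t^2$ centralizes $Z$. Let $\tau_t\in\R$ be the homomorphism defined by $t^2$. We have $[b,t^2]=[b,t]^2[b,t,t]$, and $[b,t]^2=[b,b^t]$ because $t$ fixes $b^2$. Hence
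\begin{equation}\label{EqSquare}
[b,t,t]=(\delta_{\bar t}+\tau_t)(bZ).
\end{equation}

\begin{lemma}\label{LemDelta}
Let $t$ be as above, and suppose $[b,t,t]=1$ whenever $[b,t]\in Z$. Then $\delta_{\bar t}\notin\R$. In particular, $\delta_s\notin\R$ for every involution $s\in\overline{C_G(Z)}$.
\end{lemma}

\begin{proof}
Otherwise $\epsilon=\delta_{\bar t}+\tau_t$ lies in $\R$. It vanishes on $C_{\Vh}(t)$, so $\epsilon(v)=\rho(v+vt)$ for some $\rho\in\Hom(\Vh,\Omega(W))$. This $L$-module is semisimple, so by projecting we may take $\rho\in\R$. Let $g$ define $\rho$. Then $[b,tg]\in[b,t]W$, and $tg$ multiplies $[b,t]$ by $\epsilon(v)\rho(v+vt)=1$, where $v=bZ$. So $tg$ is quadratic on $B$, contrary to \eqref{EqStable}.
\end{proof}

Composing commutation with a linear functional on $\Omega(W)$ gives an $L$-invariant alternating form on $\Vh$, hence on $\Vh_k$. We call these the \emph{commutator forms}. Thus $\delta_s=0$ if and only if $s$ is even for all of them.

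\begin{lemma}\label{LemField}
We have $Z=Z(B)$. There are finite fields $K_0\subseteq K$, with $|K|\geq4$, and absolutely irreducible symplectic $K_0L$-modules $V_j$, such that
$$
\Vh=\bigoplus\nolimits_jV_j\otimes_{K_0}K.
$$
For any totally isotropic subspaces $\Lambda_j\leq V_j$, the preimage in $B$ of $\bigoplus\Lambda_j\otimes K$ is abelian.
\end{lemma}

\begin{proof}
Some $\delta_s$ is nonzero by Lemma~\ref{LemDelta}. So $B$ is nonabelian, and $Z=Z(B)$ by irreducibility. Also some commutator form is nonzero on some irreducible $kL$-submodule of $\Vh_k$. This submodule is symplectic, and by conjugacy so are all the others.

Let the $V_j$ be the distinct irreducible $\F_2L$-constituents of $\Vh$. They have the same multiplicity and isomorphic endomorphism fields $K_0$, and they are symplectic over $K_0$. Take $K$ with $[K:K_0]$ equal to the multiplicity. An invariant $\F_2$-valued pairing of $V_i$ with $V_j$ is zero if $i\neq j$, and has the form $\mathrm{Tr}(\lambda(v,w))$ with $\lambda\in K_0$ if $i=j$. This gives the last assertion.

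Suppose $K=\F_2$. Then $[v,w]=\prod_jz_j^{(v_j,w_j)}$ for certain $z_j\in\Omega(W)$. So $\delta_s(v)=[v,c]$, where $c$ is the sum of the vectors $c_s$ of the $V_j$. Thus every $\delta_s$ is defined by an element of $B$, contrary to Lemma~\ref{LemDelta}.
\end{proof}

From now on we regard $\Vh$ as a symplectic $KL$-module, using the orthogonal sum of the forms on the $V_j$.

Call a symplectic module \emph{balanced} if the following holds for every fours group $\{1,s_1,s_2,s_3\}$ in the acting group:
$$
\text{if $u=v_j+v_js_j$ for $j=1,2,3$, then $(v_1+v_2+v_3,u)=0$.}
$$
This is a splitting condition, of the kind studied by Griess \cite{Griess} for automorphisms of extraspecial groups.

\begin{lemma}\label{LemComponents}
Suppose $N$ is nonabelian, with simple factors $T_1,\dots,T_r$.
\begin{enumerate}
\item $\Vh$ is the orthogonal direct sum of the spaces $\Vh_i=[\Vh,T_i]$, and $C_{\bar L}(T_i)$ centralizes $\Vh_i$.
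\item Each irreducible $kL$-submodule of $\Vh_k$ is a direct sum of pairwise nonisomorphic irreducible symplectic $kN$-modules. If these are rational, then $K_0=\F_2$.
\item Each involution of $N$ is odd on some $kN$-constituent of $\Vh_k$.
\item Each $kN$-constituent of $\Vh_k$ is balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{LemDelta}, $\delta_s\notin\R$ for each involution $s\in N$. In particular $\delta_s\neq0$, which gives (iii).

(i) Let $D_i$ be the common kernel of the $\delta_s$ with $s\in T_i$. Then $\bigcap D_i$ is a proper $G$-submodule of $\Vh$, hence zero. The group $C_{\bar L}(T_i)$ fixes these $\delta_s$, so it centralizes $\Vh/D_i$. Therefore $\Vh_i\leq D_j$ for $j\neq i$, and so $\Vh_i\cap D_i=0$. It follows that $C_{\bar L}(T_i)$ centralizes $\Vh_i$. The decomposition now follows from semisimplicity.

(ii) Let $X$ be such a submodule. By conjugacy, some involution of $N$ is odd on $X$. It is even on the sum of all the totally isotropic $N$-submodules of $X$. This sum is $L$-invariant, so it is zero. Thus every irreducible $N$-submodule is nondegenerate. A sum of two isomorphic ones would contain a totally isotropic copy, because a binary quadratic form over $k$ has a nontrivial zero. So they are pairwise nonisomorphic.

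Let $X_1$ be one of them, and $L_1$ its stabilizer in $\bar L$. Then $X$ is induced from $X_1$. If $X_1$ is rational for $N$, then $X_1^{(1)}\cong X_1\otimes\lambda$ for a linear character $\lambda$ of $L_1/N$. Self-duality gives $\lambda^2=1$, so $\lambda=1$. Hence $X$ is rational.

(iv) Regard $\R$ as a submodule of the semisimple $N$-module $\mathcal H=\Hom(\Vh,\Omega(Z))$, and fix an involution $s_0\in N$. There are an irreducible $kN$-module $X$ and an $N$-homomorphism $\ell:\mathcal H\otimes k\to X^*$ that kills $\R$ but not $\delta_{s_0}$. It has the form
$$
\ell(\eta)=\sum\nolimits_i\chi_i\circ\eta\circ\iota_i,
$$
where the $\chi_i$ are functionals on $\Omega(Z)$ and the $\iota_i:X\to\Vh_k$ are $N$-homomorphisms. Let $\beta_i$ be the commutator form given by $\chi_i$, and put $(v,w)=\sum\beta_i(\iota_iv,\iota_iw)$. For every involution $s\in N$ we have $\chi_i\delta_s(v)^2=\beta_i(v,vs)$ on $\Vh$, hence on $\Vh_k$. So
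$$
\ell(\delta_s)(v)^2=(v,vs)\qquad(v\in X).
$$
Taking $s=s_0$ shows that our form on $X$ is nonzero. So $X$ is a constituent of $\Vh_k$, and this is its symplectic form.

Let $E=\{1,s_1,s_2,s_3\}\leq N$ be a fours group. Lift the $s_j$ to $t_j\in C_G(Z)$, with $t_3=t_1t_2$. The map $bZ\mapsto[b,t_j]$ is a homomorphism $C_{\Vh}(s_j)\to\Omega(Z)$. Extend it to some $\eta_j\in\mathcal H$. Then $\eta_1+\eta_2+\eta_3$ vanishes on $C_{\Vh}(E)$, so its image under $\ell$ vanishes on $C_X(E)$. Also $\ell(\eta_j)(v+vs_j)=\ell(\delta_{s_j})(v)$, by \eqref{EqSquare} and $\ell(\R)=0$. If $u=v_j+v_js_j$ for all $j$, then $u\in C_X(E)$, and
$$
0=\sum\ell(\eta_j)(u)^2=\sum(v_j,v_js_j)=\sum(v_j,u).
$$
So $X$ is balanced. By conjugacy, so are the other constituents.
\end{proof}

\section{Quadratic Fours Groups}
\label{SecFours}

\noindent
Let $K$ be a finite field of characteristic $2$, with $|K|\geq4$. If an abelian $2$-group $A$ acts on a $K$-space $X$, we set
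$$
\nu(X)=\dim\bigl([X,A]/C_{[X,A]}(A)\bigr).
$$
We call $A$ \emph{large} on $X$ if $|A:C_A([X,A])|>|K|^{\nu(X)/2}$. This forces $\nu(X)>0$. If $A$ is large on a direct sum of modules, then it is large on one of the summands.

The proof of the next lemma is a two-sided version of Thompson's replacement process.

\begin{lemma}\label{LemFours}
Suppose $X$ is a faithful symplectic $KA$-module, that $[X,A,A,A]=0$, and that $A$ is large on $X$. Then some fours group in $A$ is quadratic on $X$.
\end{lemma}

\begin{proof}
The space $Y=[X,A]/C_{[X,A]}(A)$ is symplectic, of even dimension $\nu=\nu(X)\geq2$. The map $x\mapsto x-1$ is a homomorphism $A\to\Hom_K(X,Y)$ with kernel $C_A([X,A])$. Its image has order${}>4$, so $A$ is not cyclic. If the kernel contains an involution, then this and any other involution generate a quadratic fours group. So we may regard $A$ as an additive subgroup of $\Hom_K(X,Y)$. Let $\mathcal S$ be its $K$-span. For $x,y\in A$ we have $([v,x],[w,y])=(v,[w,x,y])$. Hence
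\begin{equation}\label{EqSymmetric}
(v\alpha,w\beta)=(v\beta,w\alpha)\qquad(v,w\in X,\ \alpha,\beta\in\mathcal S).
\end{equation}
Also $X\alpha\perp X\alpha$ for $\alpha\in A$. We must find distinct nonzero $\alpha,\beta\in A$ with $X\alpha\perp X\beta$.

For subspaces $\mathcal L,\mathcal M\leq\mathcal S$, let $\rho(\mathcal L,\mathcal M)$ be the rank of the pairing between $X\mathcal L$ and $X\mathcal M$. Start with $\mathcal L=\mathcal M=\mathcal S$, so $\rho=\nu$. While $\rho>0$, choose $v$ with $v\mathcal L\not\perp X\mathcal M$, and put
$$
\mathcal L'=\{\alpha\in\mathcal L:v\alpha\perp X\mathcal M\},\qquad
\mathcal M'=\{\beta\in\mathcal M:v\beta\perp X\mathcal L\}.
$$
Let $l$ and $m$ be their codimensions in $\mathcal L$ and $\mathcal M$. By \eqref{EqSymmetric}, both are positive and $X\mathcal L'\perp v\mathcal M$. So $\rho(\mathcal L',\mathcal M)\leq\rho-m$, and likewise $\rho(\mathcal L,\mathcal M')\leq\rho-l$. Replace $\mathcal L$ by $\mathcal L'$ if $l\leq m$, and otherwise replace $\mathcal M$ by $\mathcal M'$.

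We end with $X\mathcal L\perp X\mathcal M$ and $\codim\mathcal L+\codim\mathcal M\leq\nu$, the inequality being strict unless $\mathcal M=\mathcal S$. Put $\mathcal E=\mathcal L\cap\mathcal M$ and $\mathcal F=\mathcal L+\mathcal M$. Then
$$
X\mathcal E\perp X\mathcal F,\qquad
\codim\mathcal E+\codim\mathcal F\leq\nu,\qquad
\codim\mathcal F\leq\nu/2-1.
$$
In particular $|A\cap\mathcal F|>|K|$, so we are done if $A\cap\mathcal E\neq0$.

Otherwise, fix $\theta\in K-\F_2$. Since $|A|^2>|K|^\nu$, there is a nonzero pair $(\alpha,\beta)\in A\times A$ with $\alpha+\theta\beta\in\mathcal E$ and $\beta\in\mathcal F$. Because $A\cap\mathcal E=0$, the elements $\alpha$ and $\beta$ are nonzero and distinct. And $X\beta$ is orthogonal to both $X(\alpha+\theta\beta)$ and $X\beta$, hence to $X\alpha$.
\end{proof}

\begin{lemma}\label{LemSimple}
Let $T$ be a nonabelian simple group and $E\leq\Aut T$ a fours group. Let $\mathcal X$ be a set of $k[TE]$-modules on which $E$ is quadratic. Suppose that, as $T$-modules, they are irreducible, symplectic, balanced, not rational, and conjugate to each other under automorphisms of $T$ and of $k$. Suppose also that each involution of $T$ is odd on some member of $\mathcal X$. Then $T$ is $\SL_2(4)$ or $\Sz(q)$, and the members of $\mathcal X$ are twists of the natural module, of dimension $2$ or $4$ respectively.
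\end{lemma}

\begin{proof}
{\it Step 1: $T$ is of Lie type in characteristic $2$, and is not $\mathrm{Sp}_4(2)'$, $G_2(2)'$ or ${}^2F_4(2)'$.}
We apply Theorem~\ref{ThmMS}, counting $\Alt_5$, $\Alt_6$ and $\Alt_8$ as groups of Lie type. The irreducible modules of symmetric groups and of $\Alt_7$ are rational. So are the modules in (iii), except for $J_2$. This leaves the spin modules of $\Alt_n$ with $n\geq9$, and the $6$-dimensional modules of $J_2$. On these, a $3$-cycle or an element of class $3A$ has no nonzero fixed vector. It centralizes an involution $s\in T$, so $c_s=0$ on every member of $\mathcal X$, contrary to hypothesis.

If $T$ is one of the three derived groups, then a non-rational irreducible module $X$ is one of the two halves of the Steinberg module. It is projective, so $E\not\leq T$. It is not invariant under $\mathrm{Sp}_4(2)$, $G_2(2)$ or ${}^2F_4(2)$. The only possibility left is $TE=\mathrm{PGL}_2(9)$. Let $E\cap T=\gend x$. The group $C_{TE}(x)$ is dihedral of order~$16$, and the kernel of its action on $[X,x]$ contains~$E$. So the kernel contains some $g\in T$ with $g^2=x$. Then $(g-1)^3=0$ on $X$, which contradicts projectivity.

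{\it Step 2: the modules.}
Let $\mathbf G$ be the simply connected algebraic group associated with $T$, treating type $B_n$ as $C_n$ and type $A_1$ as $C_1$. Let $\alpha$ be the highest root. Let $q=2^m$ be the order of the corresponding root subgroup of $T$, or for Suzuki and Ree groups, of the center of a Sylow $2$-subgroup. Take an involution $s$ in this subgroup, and $X\in\mathcal X$ on which it is odd.

We have $X=L(\lambda)$ for a $q$-restricted weight $\lambda$. For $\Sz(q)$ we take $\lambda$ supported on the short simple root, and for ${}^2F_4(q)$ on the long ones. The vector $c_s$ is fixed by a Sylow $2$-subgroup, so it is a highest weight vector. It is also fixed by the Levi components of $T$ belonging to the simple roots orthogonal to $\alpha$, or for ${}^2F_4(q)$ to the two middle roots. So $\lambda$ is orthogonal to these roots. Using self-duality in type $A_n$, we find that $\lambda$ is a multiple of $\omega$, where $\omega=\alpha/2$ in type $C_n$ and $\omega=\alpha$ otherwise. Steinberg's theorem gives
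\begin{equation}\label{EqTensor}
X=\bigotimes\nolimits_{i\in\Delta}L(\omega)^{(i)},\qquad\emptyset\neq\Delta\subseteq\mathbb Z/m.
\end{equation}
Here $L(\omega)$ is the natural module in type $C_n$. In the other types it is the irreducible quotient of $\mathrm{Lie}(\mathbf G)$, and is itself a Lie algebra. If $q=2$ then $X$ is rational, so $q\geq4$.

{\it Step 3: a test for imbalance.}
Suppose a fours group $\{x_\sigma\}$ is indexed by an additive subgroup of $k$, and a symplectic module has vectors $e,f,h,h'$ with
\begin{equation}\label{EqTest}
[f,x_\sigma]=\sigma h+\sigma^2e,\qquad[h',x_\sigma]=\sigma e,\qquad(f,h)=0\neq(f,e).
\end{equation}
For $\sigma\neq0$ put $v_\sigma=\sigma^{-1}f+h'$. Then $[v_\sigma,x_\sigma]=h$, and additivity gives $(v_\sigma,h)=(f,e)+\sigma(h',e)$. These three values sum to $(f,e)\neq0$, so the module is not balanced.

We use this in the following \emph{tensor case}. The module is $X_1\otimes X_2$, each $X_i$ is symplectic, and $x_\sigma$ acts on $X_i$ as $1+\sigma D_i$, an odd involution for $\sigma\neq0$. Choose $v_i$ with $(v_i,v_iD_i)\neq0$. Then \eqref{EqTest} holds with
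\begin{gather*}
f=v_1\otimes v_2,\qquad e=v_1D_1\otimes v_2D_2,\\
h'=v_1D_1\otimes v_2,\qquad h=h'+v_1\otimes v_2D_2.
\end{gather*}
For example, the tensor square of the natural module for $\SL_2(q_0)$ is not balanced if $q_0\geq4$.

{\it Step 4: the lemma holds if $|\Delta|=1$.}
We may take $X=L(\omega)$. If $\mathbf G$ is not of type $C_n$, choose a long root $\beta$ at angle $2\pi/3$ with $\alpha$. Then the root elements $x_\alpha(\sigma)$ satisfy \eqref{EqTest}, with $e,f,h,h'$ the images of the Chevalley generators $e_\alpha,e_{-\alpha},h_\alpha,h_\beta$. For ${}^2F_4(q)$ take instead $\alpha,\beta$ to be the two long simple roots, with $\alpha$ an end node. Then $T$ contains the product of $x_\alpha(\sigma)$ with a root element for the other end node. The second factor fixes all four vectors, so \eqref{EqTest} holds again.

So $\mathbf G$ has type $C_n$. For $n\geq2$, the group $\mathrm{Sp}_{2n}(q)$ contains an $\SL_2(q)$ acting on a nondegenerate $4$-space as a tensor square. So $T$ is $\Sz(q)$ or $\SL_2(q)$. In the latter case, balance applied to transvections says that $1+\sigma^{-1}+(1+\sigma)^{-1}=0$ for all $\sigma\in\F_q-\F_2$. This means $\sigma^2+\sigma+1=0$, so $q=4$.

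{\it Step 5: $|\Delta|\geq2$ is impossible.}
The involutory graph-field automorphisms of $\mathrm{Sp}_4(q)$ and $F_4(q)$ do not preserve $X$. Any other involution in $\Aut T$ either comes from an algebraic automorphism of $\mathbf G$ and preserves each $L(\omega)^{(i)}$, or shifts $i$ by $m/2$. The algebraic elements form a subgroup $E_0$ of index${}\leq2$ in~$E$. Since $TE/T$ is a $2$-group, invariant irreducible $kT$-modules extend uniquely. So \eqref{EqTensor} is a factorization of $TE_0$-modules.

Suppose $y\in E-E_0$, and let $E_0=\gend x$. Then $X$ is tensor induced from $TE_0$. That is, $X=X_1\otimes X_1$, where $y$ swaps the factors and $x$ acts as $x\otimes x$. Now $x$ centralizes $[X,y]\cong\Lambda^2X_1$, which forces $\dim X_1=2$. So $T=\SL_2(q)$, and $X$ restricts to $\SL_2(\sqrt q)$ as a tensor square. It is rational if $q=4$, and is not balanced otherwise.

So $E=E_0$. Diagonal automorphisms have odd order, so there is an involution $x\in E\cap T$. Change $X$ to a member of $\mathcal X$ on which $x$ is odd. After applying an automorphism of $T$, it still has the form \eqref{EqTensor}. Write $X=X_1\otimes X_2$, with $X_1$ a single factor, and $E=\gend{x,y}$. Then $x$ is odd on both $X_i$. Each $X_i$ embeds in $X$ as an $E$-module, so $E$ is quadratic on it. Hence
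$$
0=[v\otimes w,x,y]=[v,x]\otimes[w,y]+[v,y]\otimes[w,x].
$$
It follows that $y-1=\theta(x-1)$ on both factors, for the same $\theta\in k-\F_2$. If $y\in T$, the tensor case of step~3 gives a contradiction.

So $y$ involves a graph automorphism, and $\mathbf G$ is simply laced of rank${}\geq2$. Put $D=x-1$ on the Lie algebra $X_1$. Since $1+D$ and $1+\theta D$ are both automorphisms, $D$ is a derivation. The Chevalley generators span $X_1$, and each is a Lie bracket $v=[a,b]$ with $[v,a]=[v,b]=0$. For such $v$, invariance of the form gives
$$
(v,vD)=([v,b],aD)+([v,a],bD)=0.
$$
So $x$ is even on $X_1$, a contradiction.
\end{proof}

\section{Proof of the Stable Replacement Theorem}

\begin{proof}[Proof of Theorem~\ref{ThmStable}]
If $p$ is odd, apply Theorem~\ref{ThmClassical} repeatedly inside $AB$. This yields an abelian subgroup of $\gend{A^B}$ of order $|A|$ that is normalized by $B$. It is quadratic on $B$, so it lies in $O_p(G\actson B)\leq C_G(V)$. From now on we take $p=2$ and suppose the theorem fails.

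{\it Step 1: we may assume that $(*)$ holds and $A\leq L$ is minimal oversized.}
Consider the abelian subgroups of $\gend{A^B}$ that contain $W$ and have order at least $|A|$. Replace $A$ by one whose image in $G/C_G(V)$ is as small as possible. This image is nontrivial, so its normal closure contains a minimal normal subgroup $N$ of $G/C_G(V)$. By hypothesis $N$ is not a $2$-group. Let $B_1/W$ be minimal among the $G$-submodules of $V$ not centralized by~$N$.

Then $A$ acts nontrivially on $B_1/W$, and $(*)$ holds for $B_1$. Also $A$ is oversized on $B_1$, since otherwise Lemma~\ref{LemTrade} would give a subgroup with smaller image. We now write $B$ for $B_1$, replace $A$ by a minimal oversized subgroup, and adopt the notation of Sections \ref{SecReplacement} and~\ref{SecStability}. Lemma~\ref{LemCubic} gives $[B,A,A,A]=1$.

{\it Step 2: $A$ is large on $\Vh$.}
By \eqref{EqStable} and Lemma~\ref{LemCubic}, $A$ is not quadratic on $\Vh$. So $A_0=C_A([\Vh,A])$ is a proper subgroup, and is not oversized. By \eqref{EqAdjoint}, $Z(C)$ consists of the elements of $C$ whose images in $\Vh$ are fixed by $A$. In particular it contains $[B,A_0]$, and so
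$$
|A_0:C_A(V)|\leq\mu(A_0)\leq|Z(C):U|.
$$
On the other hand, taking $\Lambda_j$ maximal isotropic in $[V_j,A]$ in Lemma~\ref{LemField} shows that
$$
|A:C_A(V)|>\mu(A)\geq|K|^{\nu(\Vh)/2}\,|Z(C):U|.
$$
Dividing gives the claim.

{\it Step 3: $N$ is nonabelian.}
Suppose not. Then $N$ has odd order, $Z=W$, and $\Vh\otimes_Kk$ is a sum of weight spaces for nontrivial characters of $N$. Call a weight \emph{active} if its weight space $X$ has $[X,A,A]\neq0$.

Consider an $A$-orbit of $n$ active weights, each of multiplicity $d$. On the sum of their weight spaces, the fixed space of $A$ has dimension${}\leq d$, and the commutator space has codimension${}\leq d$. So the orbit contributes at least $\max(1,n-2)\geq\log_2n$ to $\nu(\Vh)$. It follows that the subgroup of $A$ fixing all active weights has index at most $2^{\nu(\Vh)}\leq|K|^{\nu(\Vh)/2}$. By step~2 it contains some $t$ with $\bar t$ an involution.

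Now $\Vh_k$ is a sum of Galois conjugates of $\Vh\otimes_Kk$, so $t$ fixes its active weights too. Its inactive weights form a Galois-invariant set. Let $\pi\in\F_2N$ be the idempotent that projects onto their weight spaces. Every weight space is totally isotropic for every commutator form, so $\delta_{\bar t}$ vanishes on $\ker\pi$. On the image of $\pi$ we have $\delta_{\bar t}=\tau_t$, by Lemma~\ref{LemCubic} and \eqref{EqSquare}. So $\delta_{\bar t}=\tau_t\circ\pi$, which lies in the $N$-module $\R$. This contradicts Lemma~\ref{LemDelta}. (For solvable $G$ the proof ends here.)

{\it Step 4: $K_0\neq\F_2$.}
Suppose $K_0=\F_2$. Choose $v$ in some $V_j$ with $[v,A,A]\neq0$, and $\theta\in K-\F_2$. Let $b,b'\in B$ represent $v,\theta v$, and define $A_1$ from $b$ as in Lemma~\ref{LemDescent}. The rule $(x,y)\mapsto([v,x],[v,y])$ defines an alternating $\F_2$-valued bilinear form on~$A$. Its radical $A_2$ contains $A_1$ and has index $4^n$ for some $n\geq0$. Choose $x_1,\dots,x_n\in A$, pairwise orthogonal and independent modulo $A_2$. Set
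$$
Y_0=[b,A_2]U,\qquad Y=\gend{\,Y_0,\ [b,x_i],\ [b',x_i]:1\leq i\leq n\,}.
$$
Then $Y$ is abelian, by Lemma~\ref{LemField} and $U\leq Z(C)$.

The group $A_1$ centralizes $Y_0$ and the $K$-span of $[v,A]$. So it centralizes the image of $Y$ in $\Vh$, and $Y$ centralizes $[B,A_1]$ by \eqref{EqAdjoint}. The images of $Y_0$ and $[B,A_1]$ are orthogonal to $[v,A]$, but no nontrivial $K$-linear combination of the $[v,x_i]$ is. Hence $|Y:Y_0|=4^n$ and $Y\cap[B,A_1]W\leq Y_0$. Finally $|Y_0:U|=|A_2:A_1|$. So $Y$ contradicts Lemma~\ref{LemDescent}.

{\it Step 5: each $T_i$ is $\SL_2(4)$, and the $kN$-constituents of $\Vh_k$ have dimension $2$.}
We use Lemma~\ref{LemComponents}. The group $A$ is large on the sum $X$ of some orbit of the $\Vh_i$, say $\Vh_1,\dots,\Vh_n$. Let $R$ be the group induced on $\Vh_1$ by its stabilizer in $A$. We may identify $R$ with a subgroup of $\Aut T_1$. Put $d=\dim_K\Vh_1\geq2$ and $c=\dim_KC_{\Vh_1}(R)$. Then $C_X(A)=[X,A]^\perp$ has dimension $c$, so
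\begin{equation}\label{EqOrbit}
n|R|>|K|^{\nu(X)/2},\qquad\nu(X)\geq\max(2,\,nd-2c).
\end{equation}

We claim that $R$ contains a fours group $E$ that is quadratic on $\Vh_1$. For $n=1$ this is Lemma~\ref{LemFours}. For $n>1$, the relation $[X,A,A,A]=0$ makes $R$ itself quadratic, hence elementary abelian. If $|R|\leq2$, then \eqref{EqOrbit} gives $n\geq4$ and $2n>4^{n-2}$, which is false. This proves the claim.

Inside each irreducible $kL$-submodule of $\Vh_k$, the group $E$ permutes the nontrivial irreducible $kT_1$-submodules, whose sum is direct. If $E$ moved one of them, then by quadratic action the orbit would have length $2$, and the stabilizer would centralize it. This is impossible, since $E$ is faithful on $T_1$. So $E$ preserves them all. They are not rational, by step~4. So Lemma~\ref{LemSimple} applies to them.

It remains to exclude $T_1=\Sz(q)$. In that case $R\leq T_1$, since the outer automorphism group has odd order. Elements of order $4$ have a Jordan block of size $4$ on the natural module, so $R$ is elementary abelian. Hence $R$ lies in the center of a Sylow $2$-subgroup. It is therefore quadratic, with $|R|\leq q$ and $c\leq d/2$. Thus $n>1$, and \eqref{EqOrbit} gives $nq>|\Vh_1|^{(n-1)/2}\geq q^{2(n-1)}$, which is false.

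{\it Step 6: conclusion.}
By step~5 the $2$-subgroups of $N$ are quadratic on $\Vh$, so $\bar A\not\leq N$. Choose $a\in A$ with $\bar a\notin N$ and $\bar a^2\in N$. Recall that $\Aut T_i\cong\mathrm{Sym}_5$. We may multiply $a$ by an element of $C_G(Z)$ that maps into $N$, to obtain $t$ with these properties: $\bar t$ is an involution, and on each $T_i$ that it normalizes, it acts trivially or as a transposition. (If $\bar a$ swaps two factors, multiply by an element of one of them to make the square trivial on both.)

A transposition exchanges the two $2$-dimensional $kT_i$-modules. So $t$ either centralizes a given irreducible $kN$-submodule of $\Vh_k$, or sends it to a nonisomorphic one. In the latter case the two are orthogonal under every commutator form. Hence $\delta_{\bar t}=0$. Also $C_{\Vh}(t)$ is the sum of $[\Vh,t]$ and those $\Vh_i$ for which $\bar t$ centralizes $T_i$.

We check the hypotheses of Lemma~\ref{LemDelta}. On $Z$ the element $t$ acts as $a$ does, hence quadratically by Lemma~\ref{LemCubic}. So $[z,t^2]=[z^2,t]=1$ for $z\in Z$. Now \eqref{EqSquare} reads $[b,t,t]=\tau_t(bZ)$. The map $\tau_t$ is $t$-invariant, so it vanishes on $[\Vh,t]$. If $\bar t$ centralizes $T_i$, then it centralizes $[V,T_i]$ by the three subgroups lemma. So each element of $\Vh_i$ has a representative $b$ with $[b,t]\in W$, and $\tau_t$ vanishes on $\Vh_i$ too.

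Thus Lemma~\ref{LemDelta} gives $\delta_{\bar t}\notin\R$, although $\delta_{\bar t}=0$.
\end{proof}

\section{Proof of the ZJ Theorem}

\noindent
With Theorem~\ref{ThmStable} available we can follow \cite[\S4]{Allcock}, whose method goes back to Stellmacher \cite{Stellmacher}.

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Put $I=I_\A$, which is normal in $S$ by invariance. Let $W$ be the largest normal subgroup of $G$ inside $I$, and suppose $W<I$. Define $X$ by $X/W=\Omega(C_{I/W}(S))$, and set $B=\gend{X^G}$. By the choice of $W$ we have $B\not\leq I$.

As an abelian normal subgroup of $S$, the group $X$ is quadratic on $O_p(G)$. So (b) and (c) place $X$, and hence $B$, in $O_p(G)$. Therefore $V=B/W$ is an elementary abelian central subgroup of $O_p(G)/W$. Every conjugate of $X$ centralizes $W$, so $W\leq Z(B)$. And $O_p(G/C_G(V))$ centralizes every conjugate of $X/W$, so it is trivial.

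Set $P=C_S(V)\normal S$. We claim that some member of $\A|P$ does not contain $B$. All members of $\A$ contain $W\geq[B,B]$, and not all contain $B$, so (R1) or (R2) holds. The member provided by (R1) is quadratic on $B$, so it lies in $O_p(G\actson B)\leq C_G(V)$. Under (R2), Theorem~\ref{ThmStable} provides a member of $\A|P$, and it cannot contain the nonabelian group~$B$. This proves the claim.

In particular $\A|P$ is not empty, so $X\leq I\leq I_{\A|P}$. The Frattini argument gives $G=C_G(V)N_G(P)$, and $C_G(V)$ normalizes $X$. So $B=\gend{X^{N_G(P)}}\leq I_{\A|P}$ by invariance. This contradicts the claim, and we conclude that $I\normal G$.

For the last assertion, any automorphism of $G$ can be adjusted by an inner one so that it preserves $S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorZJ}]
Take $\A=\A_o(D)$. Its members are maximal abelian subgroups of $D$, so $I_\A=\ZJ_o(D)$. Strong closure shows that $N_G(P)$ permutes $\A|P$, which gives invariance. Since $\gend{A^B}\leq D$ for $A\in\A$, condition (R2) holds whenever $B$ is nonabelian. For abelian $B$, repeated use of Theorem~\ref{ThmClassical} gives (R1). Now apply Theorem~\ref{ThmMain}, taking $D=S$ for the first assertion.
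\end{proof}

\section{Etc}

\noindent
We finish with the two examples promised in the introduction. The first shows that Corollary~\ref{CorZJ} cannot be obtained by verifying the original replacement axiom.

\begin{example}[$\A_o$ can fail replacement]\label{EgReplacement}
Let $E=\gend{x,y}$ be a fours group. Let $B$ be the group of order $2^7$ generated by involutions $b_g$ ($g\in E$) and central involutions $z_g$ ($1\neq g\in E$), subject to $[b_g,b_h]=z_{gh}$ for $g\neq h$. Let $S=B\rtimes E$, where $E$ permutes the $b_g$ regularly and centralizes $W=[B,B]$. Then $E$ fixes $u=b_1b_xb_yb_{xy}$, so $\gend uWE$ is abelian of order $2^6$.

Let $A\in\A_o(S)$, so $A\geq W$. Identifying the three $z_g$ makes $B$ extraspecial, so its abelian subgroups have order${}\leq2^5$. Thus $A\not\leq B$. Suppose $|AB:B|=2$, say $xh\in A$ with $h\in B$. Then $A$ must contain $u$ and $b_1b_x$. Since $h$ centralizes $u$, it involves an even number of the $b_g$. So $[b_1b_x,h]$ is $1$ or $z_xz_yz_{xy}$, and cannot cancel $[b_1b_x,x]=z_x$. This contradiction shows that $AB=S$. As $E$ is not quadratic on $B/W$, no member of $\A_o(S)$ is normalized by $B$.
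\end{example}

The second example also shows that (a)--(c) do not force $S\normal G$ when $p=2$.

\begin{proof}[Proof of Theorem~\ref{ThmSharp}]
Let $e_1,\dots,e_5$ be anticommuting symbols with $e_i^2=1$. Their signed even products form an extraspecial group $Q$ of order $2^5$, on which $\Alt_5$ acts by permuting subscripts. The quotient $V_0=Q/\{\pm1\}$ is the absolutely irreducible module of even subsets of $\{1,\dots,5\}$. Its commutator form is $(v,w)=|v\cap w|\bmod2$. The noncentral involutions of $Q$ correspond to the $4$-subsets. Set
$$
B=\{(q_1,q_2,q_3)\in Q^3:q_1q_2q_3=\pm1\},\qquad G=B\rtimes(\Alt_5\times\mathbb Z/3),
$$
where $\Alt_5$ acts diagonally and $\mathbb Z/3$ rotates the coordinates. Then $W=[B,B]$ is $\{\pm1\}^3$, and $V=B/W$ is a faithful irreducible $G/B$-module of order $2^8$. So $B=O_2(G)$ and (b) holds.

Every normal $2$-subgroup other than $B$ lies in $W$, where $G$ induces a group of odd order. So for (c) it is enough to show that no $g\in G-B$ is quadratic on $B$. Such a $g$ would have the form $t(h_1,h_2,h_3)$ with $t\in\Alt_5$ an involution, say $t=(12)(34)$. Let $w_i\in V_0$ be the image of $h_i$. Applying the computation of \eqref{EqSquare} in the $i$th coordinate gives
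$$
(v,vt)=(v,w_i+w_it)\qquad(v\in V_0).
$$
Since $w_1+w_2+w_3=0$, adding these three equations gives $(v,vt)=0$. This is false for $v=\{1,5\}$.

Let $E\leq\Alt_5$ be the fours group fixing $5$, and $S=BE$. The preimage $U$ of $C_V(E)$ consists of the elements of $B$ with all coordinates in $\gend{-1,e_1e_2e_3e_4}$. It has order $2^5$, and $UE$ is elementary abelian of order~$2^7$.

No abelian $A\leq S$ is larger. If $A\leq B$, this holds because the sum of the three coordinate forms is nondegenerate on $V$. If $AB=B\gend t$, then $A\cap B$ lies in the preimage of $C_V(t)=[V,t]$, which has order $2^7$. The containment is proper, since $A$ is not quadratic on $B$. And if $AB=S$, then $A\cap B\leq U$.

Two distinct $4$-subsets have symmetric difference of size $2$. So an elementary abelian subgroup of $B$ has at most $1$-dimensional image in each coordinate copy of $V_0$. As the coordinates sum to zero, it has order at most $2^5$. Consequently, every abelian $A\leq S$ of rank $7$ is elementary abelian, with $AB=S$ and $A\cap B=U$.

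These subgroups make up each of the five families in the theorem. They are maximal abelian, so $I_\A=Z(J_\A)=\Omega Z(J_\A)$. This group meets $B$ in $U$, which is not normal in $G$ because $V$ is irreducible.
\end{proof}

\end{document}
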